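# Derived Hall algebras of arbitrary gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give generators and relations for the derived Hall algebras of $K^b(\operatorname{proj}\Lambda)$ and $D^b(\operatorname{mod}\Lambda)$ for every gentle algebra $\Lambda$ over $\mathbb F_q$. The generators are curve diagrams coloured by cuspidal representations of the groups $GL_d(\mathbb F_q)$. We deduce a tensor factorization and a basis with generic structure constants. We also give Serre presentations in the one-cycle case with invariant $\pm1$.

## 1. Introduction

**Known results.** Bobiński and Schmude [BS] presented the derived Hall algebras of $K^b(\operatorname{proj}\Lambda)$ and $D^b(\operatorname{mod}\Lambda)$ for gentle $\Lambda$ with one cycle and infinite global dimension. Earlier computations concern hereditary categories [T, HeL] and spherical objects [KYZ].

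The best extension of [BS] is due to Chen and Yang [CY]. They give Serre presentations for graded gentle one-cycle algebras when a certain integer invariant $d$ is not $0$ or $\pm1$.

In the language of surfaces, Cooper and Samuelson [CS] treated discs and certain annuli. Haiden [H1] constructed a homomorphism from a Legendrian skein algebra to the Hall algebra of any surface. He proved it bijective for discs and injective for the unmarked annulus. It is not surjective in general. To my knowledge, no presentation was known for a gentle algebra with two or more cycles.

**New results.**

- **Theorem A (§3)** removes both hypotheses of [BS]. It presents the whole derived Hall algebra of $K^b(\operatorname{proj}\Lambda)$ and of $D^b(\operatorname{mod}\Lambda)$ for every gentle $\Lambda$. The presentation is of skein type, is over $\mathbb C$, and has explicit coefficients.
- **Theorem B (§6)** factors the Hall algebra of $K^b(\operatorname{proj}\Lambda)$, up to an explicit twist, as a tensor product indexed by cuspidal representations up to duality.
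- **Theorem C (§7)** gives a basis with generic structure constants. It also shows that the structure constants of string complexes are rational functions of $q$.
- **Theorem D (§8)** gives a Serre presentation over $\mathbb Q$ for one-cycle algebras with $d\ne0$. This includes the case $d=\pm1$ left open in [CY].

**Sources of ideas.** The use of flagged complexes, and the suggestion to glue them, come from Haiden [H1, H2]. For the trivial colour, §4 is a variant of his calculus. We do not address his injectivity conjecture in its contact-geometric form. We also use Barannikov's normal form [Ba] and the embedding of a gentle algebra in a hereditary one [BD]. The computation in Lemma 3 is of the kind found in [JS]. Theorem B is analogous to Fratila's theorem for elliptic curves [F].

## 2. Setting

Let $k=\mathbb F_q$ and $v=\sqrt q$. For a graded space $M$ put $\chi(M)=\sum_{n\le0}(-1)^n\dim M^n$. We write $\mathbb 1(\cdot)$ for the indicator of a condition.

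Let $E$ be a finite set of *vertices*, each with two *slots* $e^+,e^-$. Let $\tilde Q$ be a graded quiver on the set of slots. Assume that each of its components, called *threads*, is either a linearly oriented quiver $A_m$ with $m\ge1$, or an oriented cycle of positive total degree. Let $J$ be the arrow ideal of $\tilde A=k\tilde Q$, and put
$$A=\bigoplus_{e\in E}ke\ \oplus\ J\ \subset\ \tilde A,\qquad e=e^++e^-.$$
Every finite-dimensional graded gentle algebra has this form. Take its maximal nonzero paths as threads, and add trivial threads until each vertex occurs twice. Cyclic threads give infinite-dimensional gentle algebras.

Let $\mathcal T(A)$ be the homotopy category of pairs $(P,\delta)$. Here $P=\bigoplus_eV_e\otimes eA$ with the $V_e$ finite-dimensional graded spaces, and $\delta\in\operatorname{End}^1_A(P)$ has square zero. This category is triangulated. Its Hom complexes are bounded below and finite-dimensional in each degree.

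Let $\mathfrak r$ denote the maps with entries in $J$. Then $\mathfrak r^0$ is the radical of $\operatorname{End}^0_A(P)$. Call $(P,\delta)$ *minimal* if $\delta\in\mathfrak r$. As usual, every object is the sum of a minimal and a contractible object, homotopy equivalences between minimal objects are isomorphisms, and $\mathcal T(A)$ is Krull–Schmidt.

**Lemma 1.** *For a finite-dimensional ungraded gentle algebra $\Lambda$, both $K^b(\operatorname{proj}\Lambda)$ and $D^b(\operatorname{mod}\Lambda)$ have the form $\mathcal T(A)$.*

*Proof.* For the first, take $A=\Lambda$. For the second, let $A$ be the Koszul dual of the quadratic monomial algebra $\Lambda$. It has the complementary relations and arrows of degree $1$, so it has the above form. By Koszul duality [K, §10], $D^b(\operatorname{mod}\Lambda)\simeq\operatorname{per}A$.

Let $\delta=\sum_p\delta_p\otimes p$ be minimal, the sum being over paths. The $\delta_p$ with $p$ an arrow preserve the grading of $\bigoplus V_e$. They satisfy the relations of $\Lambda$, so they are jointly nilpotent. All other $\delta_p$ lower the degree. Hence $(P,\delta)$ is an iterated extension of shifts of the $eA$, and $\mathcal T(A)=\operatorname{per}A$. ∎

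Let $\mathcal H$ be the derived Hall algebra of $\mathcal T(A)$ over $\mathbb C$. Rescale its basis by $[X]=|\operatorname{Aut}X|\,\{X,X\}\,X$, in the notation of [BS]. The derived Riedtmann formula [XX] becomes
$$[P,\delta]\,[P',\delta']=q^{-\chi(\operatorname{Hom}_A(P',P))}\sum_{\xi}\Big[P\oplus P',\begin{pmatrix}\delta&\xi\\0&\delta'\end{pmatrix}\Big],\tag{1}$$
where $\xi$ runs over the $1$-cocycles. To pass from cohomology classes to cocycles we used $\chi(M)=\chi(H^*M)+\dim B^1(M)$.

## 3. The presentation

**Colours.** A *colour* $\rho$ is an irreducible cuspidal complex representation of some $GL_d(k)$, one being fixed in each isomorphism class. Cuspidal means that the unipotent radical of a proper parabolic subgroup fixes no nonzero vector. We call $d$ the *size* and write $\bar\rho$ for the dual colour. The *trivial colour* is the trivial representation of $GL_1(k)$. Put
$$\epsilon_\rho=\rho(-1)=\pm1,\qquad z_\rho=\epsilon_\rho(v^d-v^{-d}).$$
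Green's formula $\dim\rho=\prod_{0<i<d}(q^i-1)$ [G] gives
$$|GL_d(k)|/\dim\rho=\epsilon_\rho v^{d^2}z_\rho.\tag{2}$$

**Ends.** A *letter* is a pair $(n,\rho)$ of an integer degree and a colour. Suppose each slot $h$ carries a finite word $w_h$.

Unroll each cyclic thread to its universal cover. Along each thread $\cdots\leftarrow h_1\leftarrow h_2\leftarrow\cdots$, concatenate the words to get $\cdots w_{h_1}w_{h_2}\cdots$. The positions in these words are called *ends* and are ordered from left to right. Ends on different threads are never compared.

Fix a function $\ell$ on the slots of the unrolled threads with $\ell(t\alpha)=\ell(s\alpha)+|\alpha|$ for all arrows $\alpha$. An end $i$ with letter $(n,\rho)$ in slot $h$ has *level* $n_i=n+\ell(h)$, colour $\rho_i=\rho$, and size $d_i$.

*Convention.* On a cyclic thread, all orders, arcs, linear maps and moves are periodic. Sums, products and counts are taken over translation classes. Levels increase by the degree $r>0$ of the cycle with each period to the left, so all counts below are finite.

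**Diagrams.** An *arc* is a pair of ends $i<j$ with $n_i=n_j+1$ and $\rho_i=\bar\rho_j$. We call $i$ its *target* and $j$ its *source*, and write $i^*=j$, $j^*=i$.

A *prediagram* is a family of words together with a set of disjoint arcs, such that every *free* (unmatched) end has trivial colour. It is a *diagram* if each $w_{e^-}$ is $w_{e^+}$ with dualized colours. The $a$-th letters of $w_{e^+}$ and $w_{e^-}$ then form a *strand*. Strands and arcs join up into paths and closed curves.

**The crossing operator.** The following definitions use only the order, levels, colours and arcs of the ends. We call these data a *chain*.

Order the three types of end by target $<$ free $<$ source. For ends of equal level, write $i\prec j$ if $i$ has smaller type than $j$, or if they have the same non-free type and $i^*<j^*$. For a chain $X$ put
$$o(X)=\sum d_id_j,\quad\text{over all } i<j\text{ with }n_i=n_j\text{ such that } i\text{ is a source or } j\prec i.$$

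Let $i<j$ be adjacent ends that are not translates of each other. Let $sX$ be obtained by exchanging their places, each keeping its level, colour and arc. Define
$$TX=\begin{cases}0&\text{if $i,j$ form an arc},\\ vX&\text{if $n_i=n_j$ and both are free},\\ sX+z_\rho X&\text{if $n_i=n_j$, $\rho_i=\rho_j=\rho$ and $j\prec i$},\\ sX&\text{otherwise.}\end{cases}$$
Write $T_{h,a}$ for this operator at positions $a,a+1$ of slot $h$.

**Relations.**

**(R1)** Let $X$ be a prediagram whose words become those of a diagram when letters $a,a+1$ of $w_{e^+}$ are exchanged. Then $T_{e^+,a}X=T_{e^-,a}X$.

**(R2)** Let $D$ be a diagram in which letters $a,a+1$ form an arc inside $e^+$ and also inside $e^-$, with colours $\rho,\bar\rho$. Then $D=z_\rho^{-1}D^\circ$, where $D^\circ$ is $D$ with these two strands deleted.

For the third relation let $D,D'$ be diagrams. Let $W_1$ be the order on their ends given by the words $w_hw'_h$. Let $W_0$ be the order that puts the ends of $D$ before those of $D'$ on each linear thread. On a cyclic thread, obtain $W_0$ from $W_1$ by sliding the ends of $D'$ to the right by whole periods, keeping their levels, until $i<j$ whenever $i\in D$, $j\in D'$ and $|n_i-n_j|\le1$.

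Pass from $W_0$ to $W_1$ by adjacent exchanges, each moving an end of $D'$ to the left past an end of $D$. Let $\mathbf T$ be the composite of the operators $T$ at these successive positions. Using the order $W_1$, put
$$\eta=\sum_{i\in D,\ j\in D'}(-1)^{n_i-n_j}d_id_j\big(\mathbb 1(j<i)-\mathbb 1(n_i\le n_j)\big),$$
where $i,j$ lie on the same thread.

**(R3)** $\displaystyle\quad D\cdot D'=\sum_R(q-1)^{|R|}\,v^{\,o(C_R)-o(D)-o(D')+\eta}\ \mathbf T\,C_R.$

Here $R$ runs over all sets of disjoint arcs with source a free end of $D'$ and target a free end of $D$. The chain $C_R$ has order $W_0$ and the arcs of $D$, $D'$ and $R$.

**Theorem A.** *The algebra $\mathcal H$ has a presentation with the diagrams as generators and with defining relations (R1), (R2), (R3) and $\emptyset=1$. As a vector space, $\mathcal H$ is the span of the diagrams modulo (R1) and (R2).*

*Example.* Let $A=k$, and let $x_n$ be a single strand of degree $n$. Then (R3) gives
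$$x_1x_0=D+(q-1)(D^++D^-)+(q-1)^2O,$$
where $D$, $D^\pm$, $O$ have zero, one and two arcs. By (R1), $D^\pm=0$ and $x_0x_1=qD$. By (R2), $O=(v-v^{-1})^{-1}$. Hence $x_1x_0-q^{-1}x_0x_1=v(q-1)$.

## 4. Flagged complexes with cuspidal coefficients

Fix a set of ends with levels and colours. Put $V=\bigoplus V_i$, where $V_i=k^{d_i}$ lies in degree $n_i$. All maps of $V$ preserve the threads. Write $x_{ij}\colon V_j\to V_i$ for the blocks of a map $x$.

Let $\Delta$ be the finite set of square-zero maps of degree $1$. Groups act on it by conjugation. Put $L=\prod GL(V_i)$ and form the coinvariants
$$\mathbb E=\Big(\mathbb C[\Delta]\otimes\bigotimes\nolimits_i\rho_i\Big)_L.$$

For an order $W$ on the ends, let $\mathfrak n_W$ consist of the maps with $x_{ij}=0$ unless $i<j$. Put $U_W=1+\mathfrak n_W^0$ and $\Delta_W=\Delta\cap\mathfrak n_W$. Write $\mathrm{av}_U$ for averaging over a group $U$, and let $\mathsf c_W$ discard the differentials outside $\Delta_W$. The projections $\mathsf c_W$ and $\mathrm{av}_{U_W}$ of $\mathbb E$ commute. Let $\mathsf p_W$ be their product, and put $\mathcal B(W)=\mathsf p_W\mathbb E$.

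For each colour fix a nonzero invariant pairing $\tau_\rho\colon\rho\otimes\bar\rho\to\mathbb C$, equal to $1$ for the trivial colour. Let $\omega_\rho\in\rho\otimes\bar\rho$ be the tensor formed from dual bases.

For a chain $X$ with order $W$, let $\delta_X$ be the sum over its arcs of the identity maps $V_j\to V_i$. Let $\omega_X$ be the tensor product of the corresponding $\omega_{\rho_i}$. Put
$$\beta_X=v^{o(X)}\,\mathsf p_W(\delta_X\otimes\omega_X),$$
and extend $\beta$ linearly.

Multiplying blocks shows that a map $x$ of degree $0$ commutes with $\delta_X$ if and only if
$$x_{ij}=0\text{ when }\operatorname{type}(i)>\operatorname{type}(j),\qquad x_{ij}=x_{i^*j^*}\text{ when $i,j$ are sources.}\tag{3}$$

**Lemma 2.** *The $\beta_X$ form a basis of $\mathcal B(W)$. The $U_W$-orbit of $\delta_X$ has $q^{o(X)}$ elements.*

*Proof.* By (3), the centralizer of $\delta_X$ in $\mathfrak n_W^0$ is freely parametrized by the blocks not counted in $o(X)$. This gives the orbit size.

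The space $\mathcal B(W)$ is a direct sum over the $LU_W$-orbits in $\Delta_W$. Each orbit contributes the coinvariants of $\bigotimes\rho_i$ under a stabilizer.

Order the standard basis of $V$ compatibly with $W$. After a triangular change of basis, any $\delta\in\Delta_W$ is a partial matching of basis vectors [Ba]. The following proof also covers the periodic case. Choose a nonzero entry $b\to a$ with the distance from $a$ to $b$ minimal. Then $a$ is not a translate of $b$, since otherwise $\delta^2\neq0$. Replace $a$ by $\delta b$, and add multiples of $b$ to the other basis vectors to clear their $a$-entries. By minimality these changes are triangular. They split off $b\to a$, and we conclude by induction.

Sort the basis vectors of each $V_i$ by their type and by the end containing their partner. Suppose some $V_i$ has more than one class. Apply (3) to one-dimensional blocks. It shows that the image of the stabilizer in $L$ contains the unipotent radical of a proper parabolic subgroup of $GL(V_i)$. By cuspidality this orbit contributes zero.

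Otherwise $\delta$ is $L$-conjugate to a sum of identity blocks along disjoint pairs of ends. Suppose $p\delta=\delta'p$ for two such sums, with $p\in LU_W$. For a pair $(i,j)$ of $\delta$ we have
$$p_{ii}\delta_{ij}=(\delta'p)_{ij}.\tag{4}$$
So $i$ has a $\delta'$-partner $j'\le j$. By symmetry $j'=j$. Hence $\delta=\delta'$, and the image of the stabilizer in $L$ is defined by the equations $p_{ii}=p_{jj}$. Its coinvariants are nonzero exactly when paired colours are dual and unpaired colours are trivial. They are then spanned by $\omega_X$. ∎

**Lemma 3.** *Let $W'$ arise from $W$ by exchanging adjacent ends $i<j$.*

1. *For every chain $X$ with order $W$, we have $v^{\,d_id_j\mathbb 1(n_i=n_j)}\,\mathsf p_{W'}\beta_X=\beta_{TX}$. A term $X$ of $TX$ is transported to $W'$ by position.*
2. *If $i<j$ also in an order $W_0$, then $\mathsf p_{W'}\mathsf p_W\mathsf p_{W_0}=\mathsf p_{W'}\mathsf p_{W_0}$.*

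*Proof.* Suppose $n_i\ne n_j$. Then $U_W=U_{W'}$. The orbit of $\delta_X$ lies in $\Delta_{W'}$ and $o(sX)=o(X)$, unless $i,j$ form an arc, in which case the orbit is discarded. This proves part 1. Part 2 follows from $\Delta_{W'}\cap\Delta_{W_0}\subset\Delta_W$.

Now suppose $n_i=n_j$. Then $\Delta_W=\Delta_{W'}$. Put
$$U=U_W\cap U_{W'},\qquad N=1+\operatorname{Hom}(V_j,V_i),\qquad N'=1+\operatorname{Hom}(V_i,V_j).$$
We have $U_W=NU$ and $U_{W'}=N'U$, and $GL(V_i\oplus V_j)$ normalizes $U$. Part 2 follows from $U\subset U_{W'}$ and $N\subset U_{W_0}$.

Put $\mu=\mathrm{av}_U\delta_X$. If $i\prec j$ or both ends are free, (3) shows that $\mu$ is $N$-invariant. So $\mathsf p_{W'}\mathsf p_W(\delta_X\otimes\omega_X)=\mathsf p_{W'}(\delta_X\otimes\omega_X)$. We have $o(sX)=o(X)+d_id_j$ if $i\prec j$, and $o(sX)=o(X)$ if both are free. This gives part 1 in these cases.

If $j\prec i$, then $\mu$ is $N'$-invariant, and
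$$\mathsf p_{W'}\mathsf p_W(\delta_X\otimes\omega_X)=q^{-d_id_j}\sum_{x\colon V_j\to V_i}\nu_x\otimes\omega_X,\qquad\nu_x=\mathrm{av}_{N'}(1+x)\mu.$$
For $y\colon V_i\to V_j$ we have
$$(1+x)(1+y)=\begin{cases}(1+y)(1+xy)(1+x)&\text{if }yx=0,\\(1+y)(1-yx)(1+x)&\text{if }xy=0.\end{cases}$$
Thus $\nu_x$ is fixed by the unipotent radicals of the stabilizers of $\operatorname{im}x$ in $GL(V_i)$ and of $\ker x$ in $GL(V_j)$. By cuspidality, only $x=0$ and invertible $x$ contribute.

Let $x$ be invertible, and let $\sigma$ exchange $V_i$ and $V_j$. Then $1+x\in N'\operatorname{diag}(x,-x^{-1})\,\sigma N'$. So the invertible terms add up to
$$\mathrm{av}_{N'}\sigma\mu\ \otimes\ \sum_x\big(\rho_i(x^{-1})\otimes\rho_j(-x)\big)\omega_X.$$
By Schur orthogonality the operator sum vanishes unless $\rho_i=\rho_j=\rho$. In that case, by (2), it is $v^{d_id_j}z_\rho$ times the flip of the two factors. Multiply by $v^{d_id_j+o(X)}$ and use $o(sX)=o(X)-d_id_j$. The term $x=0$ gives $\beta_{sX}$, and the invertible terms give $z_\rho\beta_X$. ∎

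## 5. Proof of Theorem A

### 5.1. The map

Fix a set of strands. It determines spaces $V_e=\bigoplus k^d[-n]$, with one summand for each strand at $e$, and hence a module $P$. Let $V$ be the space of §4 for the ends of these strands.

Put $\tilde P=P\otimes_A\tilde A$. Then $\operatorname{End}_{\tilde A}(\tilde P)$ consists of the maps of $V$ that send no slot to the right. The ideal $\mathfrak r$ consists of those that move slots strictly to the left. The subalgebra $\operatorname{End}_A(P)$ is defined by equality of the diagonal blocks at $e^+$ and $e^-$, for all $e$.

For $\delta\in\Delta$, let $[\delta]=[P,\delta]$ if $\delta\in\operatorname{End}_A(P)$, and $[\delta]=0$ otherwise. Let $\tau$ contract the two ends of each strand using $\tau_\rho$. Define
$$\Theta\colon\mathbb E\to\mathcal H,\qquad\Theta(\delta\otimes y)=\frac1{|L|}\sum_{l\in L}\tau(ly)\,[l\delta l^{-1}].$$
Since $1+\mathfrak r^0\subset\operatorname{Aut}_A(P)$, we have $\Theta\,\mathrm{av}_{1+\mathfrak r^0}=\Theta$.

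Choose $\kappa_\rho=\kappa_{\bar\rho}$ with $\kappa_\rho^2=\epsilon_\rho v^{d^2}$. For a diagram $D$ put
$$\Phi(D)=\Big(\prod_{\text{strands}}\kappa_\rho\Big)\,v^{-\chi(\mathfrak r)}\,\Theta(\beta_D).$$

### 5.2. Relation (R1)

Match the letters of $X$ into strands so that positions $a,a+1$ at $e$ are crossed. Let $W_\pm$ be the order obtained by the exchange at $e^\pm$. By Lemma 3 it suffices to prove $\Theta\mathsf p_{W_\pm}\beta_X=\Theta\beta_X$. We treat $W_+$; the other case is symmetric.

If the two degrees differ, $\mathsf p_{W_+}$ only discards differentials. Each of them has a nonzero block at $e^+$ whose counterpart at $e^-$ is zero, so $\Theta$ kills it.

If the degrees agree, then $\mathsf p_{W_+}\beta_X=\mathrm{av}_{N_+}\beta_X$, where $N_+$ is the group $N'$ of Lemma 3. Its copy $N_-$ at $e^-$ already fixes $\beta_X$. The group $N_+\times N_-$ is the product of $N_-$ and the diagonal subgroup, which lies in $\operatorname{Aut}_A(P)$. Hence
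$$\Theta\,\mathrm{av}_{N_+}\beta_X=\Theta\,\mathrm{av}_{N_+\times N_-}\beta_X=\Theta\,\mathrm{av}_{N_-}\beta_X=\Theta\beta_X.$$

### 5.3. Relation (R2)

Let $G=\prod_{e,n}GL(V_e^n)$, and let $\Pi\subset G$ be the parabolic subgroup defined by the words of $D$. Write $p_\pm$ for $p\in G$ acting at the slots $e^\pm$. If $W$ is the order of $D$, then $LU_W=(1+\mathfrak r^0)(\Pi\times\Pi)$. Both $\tau$ and $[\,\cdot\,]$ are invariant under the diagonal of $\Pi\times\Pi$. Therefore
$$\Theta(\beta_D)=\frac{v^{o(D)}}{|\Pi|}\sum_{p\in\Pi}\tau(p_+\omega_D)\,[p_+\delta_Dp_+^{-1}].$$
Let $\delta^\pm$ be the diagonal blocks of $\delta_D$ at the slots $e^\pm$. Only those $p$ that are chain maps from $\delta^+$ to $\delta^-$ contribute.

The two deleted strands span a contractible direct summand $K=(k^d\to k^d)$ of both complexes, say in degrees $n,n+1$. Let $V_<$ and $V_>$ be the parts of $V_e$ before and after $K$, and put $t=\dim V_<^{n+1}+\dim V_>^n$. Write
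$$p=\begin{pmatrix}p^\circ&b\\c&g\end{pmatrix},\qquad b\colon K\to V_<,\quad c\colon V_>\to K,\quad g\in GL_d(k)^2.$$
The four blocks vary independently, and $p$ is a chain map exactly when all four are. The proportion of pairs $(b,c)$ that are chain maps is $q^{-dt}$. The proportion of such $g$ is $|GL_d(k)|^{-1}$. For these $g$, the two strands contribute the factor $\dim\rho$ to $\tau(p_+\omega_D)$.

We claim that the class of a contributing term is the class given by $p^\circ$ and $D^\circ$. Factor $p=u'\operatorname{diag}(p^\circ,g')\,u$ with $u=1+(p^\circ)^{-1}b$ and $u'=1+c(p^\circ)^{-1}$. Since $K$ is contractible, $u-1=\delta^+f+f\delta^+$ for some $f$. Then $1+\delta_Df_++f_+\delta_D$ is an automorphism of $(\tilde P,\delta_D)$ congruent to $u_+$ modulo $\mathfrak r$. Likewise $u'_-$ lifts to an automorphism. So $u$ and $u'$ can be removed without changing the class. What remains is the complex given by $p^\circ$ and $D^\circ$ plus a contractible summand. This proves the claim, and (2) now gives
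$$v^{-o(D)}\Theta(\beta_D)=q^{-dt}\kappa_\rho^{-2}z_\rho^{-1}\cdot v^{-o(D^\circ)}\Theta(\beta_{D^\circ}).$$

It remains to show that inserting each of the two short arcs raises $o-\chi(\mathfrak r)$ by $dt$. Let the inserted arc have levels $m+1,m$. It forms a pair counted by $o$ with exactly the following old ends:

- every end of level $m$ to its right;
- every source of level $m$ to its left;
- every end of level $m+1$ to its left, except the partners of those sources.

So these pairs add to $o$ the product of $d$ and the total size of the ends of level $m$ to the right and of level $m+1$ to the left. In $\chi(\mathfrak r)$, the contributions of the two new ends cancel except for the same count over the other slots. Pairs of translates of the new arc add the same amount to both quantities, namely $d^2$ if $r=1$ and $0$ otherwise. The difference is $dt$, as required.

### 5.4. Relation (R3)

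Let $\mathcal S$ be the set of differentials $\left(\begin{smallmatrix}\delta&\xi\\0&\delta'\end{smallmatrix}\right)$ on $V\oplus V'$ with $\delta,\delta'$ in the unipotent orbits of $\delta_D,\delta_{D'}$. Put $x=\sum_{\partial\in\mathcal S}\partial\otimes\omega_D\otimes\omega_{D'}$. By (1) and Lemma 2,
$$v^{o(D)+o(D')}\,\Theta(\beta_D)\Theta(\beta_{D'})=q^{-\chi(\operatorname{Hom}_A(P',P))}\,\Theta(x).$$

The set $\mathcal S$ is a union of $U_{W_0}$-orbits in $\Delta_{W_0}$. To classify them, first conjugate the diagonal blocks to $\delta_D,\delta_{D'}$. Then change $\xi$ by a coboundary so that it joins only free ends. Finally, use unitriangular row and column operations to leave at most one nonzero entry of $\xi$ in each row and column.

The result is $\delta_{C_R}$ with nonzero scalars on the arcs of $R$. By the argument at (4), the orbit determines $R$ and the scalars. The scalars can be removed by an element of $L$ acting trivially on the colours. Hence
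$$x=\sum_R(q-1)^{|R|}v^{o(C_R)}\beta_{C_R}.$$

The orders $W_0$ and $W_1$ agree inside each slot. So every $A$-linear element of $\Delta_{W_0}$ lies in $\Delta_{W_1}$, and $U_{W_1}=(1+\mathfrak r^0)(U_{W_0}\cap U_{W_1})$. It follows that $\Theta(x)=\Theta(\mathsf p_{W_1}x)$.

Write $\mathfrak r(P,P')$ for the maps $P\to P'$ with entries in $J$. The exchanged pairs of equal level are the blocks of $\mathfrak r^0(P,P')$. By both parts of Lemma 3,
$$\mathsf p_{W_1}\beta_{C_R}=v^{-\dim\mathfrak r^0(P,P')}\beta_{\mathbf TC_R}.$$
Thus $\Phi$ satisfies (R3) with $\eta$ replaced by
$$\big(\chi\,\mathfrak r(P',P)-2\chi\operatorname{Hom}_A(P',P)\big)+\big(\chi\,\mathfrak r(P,P')-\dim\mathfrak r^0(P,P')\big).$$
The first bracket equals $-\chi\operatorname{Hom}_{\tilde A}(\tilde P',\tilde P)$, which is the part of $\eta$ with $i<j$. The second is the part with $j<i$. This proves (R3).

### 5.5. Bijectivity

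Fix a total order on letters that refines the order by degree. Call a diagram *sorted* if each $w_{e^+}$ is weakly increasing.

Sorted diagrams span modulo (R1) and (R2). Indeed, suppose that letters $a,a+1$ at $e$ are out of order. If they form an arc in both slots, (R2) shortens $D$. Otherwise, say they do not form an arc in $e^+$. The letters are distinct, so $D=T_{e^+,a}(sD)=T_{e^-,a}(sD)$. This is zero or a diagram with fewer inversions.

Fix the graded spaces $V_e$. Consider the $G\times G$-module
$$M=\mathbb C[\text{minimal differentials on }P]_{1+\mathfrak r^0}.$$
Its diagonal coinvariants $M_G$ are the span of the classes with minimal model on $P$. The algebra $\mathcal H$ is the direct sum of these spaces.

A sorted family of words $w$ of this graded dimension gives a parabolic subgroup $\Pi\subset G$ and a cuspidal representation $\rho_w$ of its Levi quotient. Since degrees increase inside each slot, $\Delta_W$ is the set of minimal differentials. By Lemma 2, the diagrams with words $w$ give a basis of
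$$\mathcal B_w(M)=(M\otimes\rho_w\otimes\bar\rho_w)_{\Pi\times\Pi}.$$
For equal adjacent letters we have operators $T_a^\pm$ on this space. It suffices to prove that
$$\Theta\colon\ \bigoplus_w\ \mathcal B_w(M)\Big/\sum_a\operatorname{im}(T_a^+-T_a^-)\ \longrightarrow\ M_G\tag{5}$$
is bijective. Indeed, the sum of the left sides maps onto the span of all diagrams modulo (R1) and (R2).

By Lemma 3, the $T_a^\pm$ are given by averaging and permuting blocks. So (5) is defined, and natural, for every $G\times G$-module $M$. We may therefore assume $M=\pi\boxtimes\bar\pi'$ with $\pi,\pi'$ irreducible.

We use two standard facts [G, HL]. Each irreducible representation of $G$ occurs in $\operatorname{Ind}_\Pi^G\rho_w$ for exactly one sorted $w$. The endomorphism algebra of this induced representation is generated by the standard intertwiners $T_a$ exchanging equal adjacent factors.

Put $X_w(\pi)=(\pi\otimes\rho_w)_\Pi$. By these facts, $X_w(\pi)\neq0$ for exactly one $w$. For fixed $w$, the nonzero $X_w(\pi)$ are pairwise non-isomorphic simple modules over the $T_a$.

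When $\pi=\pi'$, the map $\Theta$ is the natural perfect pairing between $X_w(\pi)$ and $(\bar\pi\otimes\bar\rho_w)_\Pi$. By the computation in §5.2 it makes $T_a^+$ and $T_a^-$ adjoint. Hence, for all $\pi,\pi'$, the left side of (5) is dual to
$$\bigoplus_w\operatorname{Hom}_{\langle T_a\rangle}\big(X_w(\pi),X_w(\pi')\big).$$
This space has dimension $1$ if $\pi\cong\pi'$ and $0$ otherwise. The same holds for $M_G$, and $\Theta\ne0$ when $\pi\cong\pi'$. So (5) is bijective.

This proves the second assertion of Theorem A. The first follows, because by (R3) the abstractly presented algebra is spanned by diagrams. ∎

## 6. Factorization

Suppose $A$ is finite-dimensional, so that all threads are linear. The algebra $\mathcal H$ is graded by the vectors $\big(\sum_n(-1)^n\dim V_e^n\big)_e\in\mathbb Z^E$. The form
$$\varepsilon(P,P')=\sum_n(-1)^n\dim\mathfrak r^n(P,P')$$
is bilinear in these vectors. So $x*y=v^{-\varepsilon(x,y)}xy$ is an associative product. For $c=\{\rho,\bar\rho\}$, let $\mathcal H_c$ be the span of the diagrams with all colours in $c$. It is a subalgebra by (R3).

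**Theorem B.** *Multiplication is an algebra isomorphism from the restricted tensor product $\bigotimes_c(\mathcal H_c,*)$ onto $(\mathcal H,*)$. Fix $\tilde Q$ and a nontrivial $\rho$. Then $(\mathcal H_c,*)$ depends on $q$ and $\rho$ only through the number $z_\rho$ and through whether $\rho$ is self-dual.*

*Proof.* We have $\eta=\varepsilon(P,P')-\chi\operatorname{Hom}(V',V)$. Suppose $D$ or $D'$ has no free ends. Then the complex $\operatorname{Hom}(V',V)$ is acyclic, so its $\chi$ is the dimension of its space of $1$-coboundaries. By Lemma 2 this dimension is $o(C_\emptyset)-o(D)-o(D')$. Hence
$$D*D'=\mathbf TC_\emptyset.\tag{6}$$

If $D$ and $D'$ involve no common class $c$, then (6) applies and $\mathbf TC_\emptyset$ is their superposition. By (R1), adjacent strands of different classes can be exchanged with coefficient $1$. So the $\mathcal H_c$ commute, and every diagram $D$ is the $*$-product of its parts $D_c$.

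The assignment $D\mapsto\bigotimes_cD_c$ respects (R1) and (R2). By Theorem A it defines an inverse to multiplication. For the same reason, $\mathcal H_c$ is the span of its own diagrams modulo their own relations. For nontrivial $\rho$ there are no free ends, so (R1), (R2) and (6) involve no parameter other than $z_\rho$. ∎

## 7. A basis with generic structure constants

A *multicurve* is a sorted diagram up to permuting strands with the same vertex and letter. If a sorted diagram $D$ has no closed curves, then all its colours are trivial, and we call $(P,\delta_D)$ a *string complex*. It may be decomposable, and it is defined over every field.

**Theorem C.**

1. *$\mathcal H$ has a basis indexed by multicurves whose structure constants are integer Laurent polynomials in $v$ and the $z_\rho$. These polynomials do not depend on $q$. They depend on the colours only through their sizes, order and dualities.*
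2. *For string complexes $X,Y,Z$ there is $f\in\mathbb Z[t^{\pm1},(t-1)^{-1}]$ such that, for every $q$, the coefficient of $[Z]$ in $[X][Y]$ is $f(q)$.*

*Proof.* We refine double cosets repeatedly, in the manner of Bédard [Bé]. Let $\mathsf H_n$ be the Hecke algebra of $S_n$ with quadratic relation $T^2=zT+1$.

A *track* is a finite set of *boxes*. A box $b$ has a size $n_b\geq 1$, a parameter $z$, and two sides. Each side is a copy of $\{1,\dots,n_b\}$ cut into intervals, called *ports*. Each port is either paired with another port of the same size and parameter, or *capped*. Caps occur only when $z=v-v^{-1}$.

Let the two sides act on $\mathsf H_{n_b}$ by left and right multiplication. The *module* of the track is the quotient of $\bigotimes_b\mathsf H_{n_b}$ by the images of $T-T'$, for corresponding generators of paired ports, and of $T-v$, for generators of capped ports.

*Step 1: the left side of (5) is a sum of track modules.* Take one box for each vertex and letter, with the multiplicity of the letter as its size. The *shape* of a diagram records the number of arcs between each two sides on the unrolled threads.

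Each shape has one diagram $D_0$ with no pair $i<j$, $j\prec i$ within a side. Its bundles of parallel arcs define paired ports, and its free ends define capped ports.

The operators $T$ satisfy the quadratic relation by inspection, and the braid relations by Lemma 3(2). So the diagrams of this shape span a module over $\bigotimes_b(\mathsf H_{n_b}\otimes\mathsf H_{n_b})$. By induction on $o$, it is generated by $D_0$, which satisfies the port relations.

The universal cyclic module with these relations has dimension $\prod_b(n_b!)^2/\prod_pn_p!$. Here $p$ runs over capped ports and pairs of ports, and $n_p$ is the size. This is also the number of diagrams of the shape, so the two modules agree. Imposing $T_a^+=T_a^-$ merges the two factors of each box and gives the track module.

*Step 2: refinement.* Let $I,I'$ be the port decompositions of the two sides of a box. The Mackey decomposition [GP, §9.1] is
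$$\mathsf H_n=\bigoplus_u\mathsf H_IT_u\mathsf H_{I'},\qquad\mathsf H_IT_u\mathsf H_{I'}\cong\mathsf H_I\otimes_{\mathsf H_{I\cap uI'}}\mathsf H_{I'},$$
where $u$ runs over minimal double coset representatives. Each $u$ cuts the ports into *cells*, and each cell joins a port on one side to a port on the other.

Choose $u$ for each box. The factors belonging to two paired ports merge into one Hecke algebra. The factor of a capped port becomes the character $T\mapsto v$. So the chosen summand is the module of a new track. Its boxes are the old pairs of ports and its ports are given by the cells. A new port is capped if its cell leads to an old capped port.

The number $\sum n_b^2$ strictly decreases unless every side is a single paired port. So the process ends with disjoint cycles of boxes, or with the empty track. A cycle contributes $\mathsf H_n/[\mathsf H_n,\mathsf H_n]$. This space has a basis of minimal length elements $T_w$, one for each conjugacy class of $S_n$. Every $T_w$ expands in this basis with universal coefficients in $\mathbb Z[z]$ [GP, §8.2].

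The same recursion with the sets $S_n$ in place of $\mathsf H_n$ classifies the multicurves. We therefore obtain a basis indexed by multicurves, each member being a product of operators $T$ applied to some $D_0$. To multiply two members, apply (R3), sort as in §5.5, and run the recursion. Every step has universal coefficients. This proves part 1.

*Step 3: strings.* Restrict to the subalgebra of trivial colour. For a track, let $\mathcal O$ be the set of orbits on $\prod_bGL_{n_b}(k)$ of the following group. On each side it acts by matrices that are block upper triangular with respect to the ports, with equal diagonal blocks at paired ports.

Let $e_B$ be the averaging idempotent of the Borel subgroup. The map $T_w\mapsto v^{\operatorname{length}(w)}e_Bwe_B$ induces a map $\theta$ from the track module to $\mathbb C[\mathcal O]$.

For a track from Step 1, (3) shows that this group is the image of $\operatorname{Aut}(\tilde P,\delta_{D_0})$ in $G\times G$. So $\mathcal O$ is the set of classes of minimal complexes that become $(\tilde P,\delta_{D_0})$ over $\tilde A$. Different shapes give disjoint sets, by Krull–Schmidt over $\tilde A$. By Lemma 3, $\Phi$ equals $\theta$ times $v^{o(D_0)-\chi(\mathfrak r)}\prod\kappa_\rho$.

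Let $P_I=L_IU_I$ be the standard parabolic subgroup. We have $GL_n=\bigsqcup_uP_IuP_{I'}$. The set $U_I\backslash P_IuP_{I'}/U_{I'}$ is the quotient of $L_I\times L_{I'}$ by the pairs that are block triangular with respect to the cells and have equal diagonal blocks on each cell. So $\mathcal O$ is the disjoint union of the orbit sets of the refined tracks. On each Mackey summand, $\theta$ is a fixed power of $v$ times the map $\theta$ of the refined track.

Refinement preserves closed curves and shortens paths. So the multicurves without closed curves are those for which the process ends at the empty track, whose orbit set is a point. Their basis elements are therefore the classes of string complexes, multiplied by $\prod\kappa_\rho$ and by powers of $v$ with exponents independent of $q$. No other basis element of trivial colour involves such a class.

Strands disappear in pairs, and $\kappa_\rho^2=v$ for the trivial colour. By part 1, the required coefficient is a universal element of $\mathbb Z[v^{\pm1},(v^2-1)^{-1}]$. It is rational for infinitely many non-square $q$, so it is even in $v$. This proves part 2. ∎

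## 8. Serre presentations for one-cycle algebras

Let $Q$ be a graded quiver whose underlying graph is a cycle. Let $B$ be $kQ$ modulo all paths of length $2$. Put $d=\sum_\alpha\pm(1-|\alpha|)$, with the sign given by the direction of $\alpha$ around the cycle.

By [KY, Theorem 1.1], a graded gentle one-cycle algebra is derived equivalent either to such a $B$ or to the path algebra of an acyclic graded quiver of type $\tilde{\mathbb A}$. In the latter case its Koszul dual is such a $B$. So its perfect derived category is always of the form $\operatorname{per}B$, and $|d|$ is the invariant of [CY]. The one-vertex case is treated in [KYZ]. We assume that $Q$ has at least two vertices and that $d\ne0$.

Let $\hat Q$ be the quiver with vertices $(e,n)\in Q_0\times\mathbb Z$ and arrows $(s\alpha,n)\to(t\alpha,n+1-|\alpha|)$. It is a disjoint union of $|d|$ infinite lines. For $a=(e,n)$ and $b=(f,m)$, put $P_a=eB[-n]$, $a^+=(e,n+1)$, and
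$$\lambda(a,b)=\chi\operatorname{Hom}_B(P_b,P_a)=\sum_p(-1)^{n-m+|p|}\,\mathbb 1(n-m+|p|\le0),$$
where $p$ runs over the paths $f\to e$ of length at most $1$. Abbreviate
$$\{a_1\cdots a_l\}=q^{\sum_{i<j}\lambda(a_i,a_j)}\,x_{a_1}\cdots x_{a_l}.$$

**Theorem D.** *The derived Hall algebra of $\operatorname{per}B$ over $\mathbb Q$ is generated by the $x_a=[P_a]$, with the following defining relations. For $a,b$ not adjacent in $\hat Q$,*
$$\{ab\}-\{ba\}=(q-1)\big(\mathbb 1(a=b^+)-\mathbb 1(b=a^+)\big).$$
*For each arrow $b\to a$ of $\hat Q$,*
$$\{aab\}-(q+1)\{aba\}+q\{baa\}=0,\qquad\{abb\}-(q+1)\{bab\}+q\{bba\}=0.$$

*Proof.* Here $J^2=0$. So minimal differentials are exactly the finite-dimensional representations of $\hat Q$, and $1+\mathfrak r^0$ acts trivially on them. Since $\hat Q$ has no oriented cycles, $\mathcal T(B)=\operatorname{per}B$.

By (1), $\{a_1\cdots a_l\}$ is the sum over all strictly upper triangular differentials on $\bigoplus P_{a_i}$. This gives the first relation. For an arrow $b\to a$ it gives
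$$\{aab\}=S+(q^2-1)C,\qquad\{aba\}=S+(q-1)C,\qquad\{baa\}=S,$$
where $S$ is the split class and $C$ is the unique non-split one. This proves the first cubic relation. The second is proved in the same way.

Filter the Hall algebra by the number of summands $P_a$ in a minimal model. Apply (1) to minimal objects. Terms with $\xi\notin\mathfrak r$ have lower filtration, and every $\xi\in\mathfrak r^1$ is a cocycle. So the associated graded algebra is the Ringel–Hall algebra of $\hat Q$, twisted by a bicharacter that the braces remove.

By Ringel's theorem [R], applied to finite segments of $\hat Q$, this graded algebra is generated by the $x_a$. Its defining relations are the leading homogeneous parts of our relations.

Let $\mathcal U$ be the algebra presented in the theorem, filtered by word length. Then $\operatorname{gr}\mathcal U$ satisfies these homogeneous relations. Its map to the associated graded Hall algebra therefore has an inverse. So the map from $\mathcal U$ to the Hall algebra is an isomorphism. ∎

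The case $|d|=1$ includes the ungraded algebras $\Lambda(p,q,1)$ with $p\ge2$, in the notation of [BS]. These are covered neither by [BS] nor by [CY].

## References

- [Ba] S. Barannikov, *The framed Morse complex and its invariants*, Adv. Soviet Math. 21 (1994).
- [Bé] R. Bédard, *On the Brauer liftings for modular representations*, J. Algebra 93 (1985).
- [BD] I. Burban, Yu. Drozd, *On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems*, arXiv:1706.08358.
- [BS] G. Bobiński, J. Schmude, *Derived Hall algebras of one-cycle gentle algebras: the infinite global dimension case*, arXiv:1910.10417.
- [CS] B. Cooper, P. Samuelson, *The Hall algebras of surfaces I*, arXiv:1708.00889; *The Hall algebras of annuli*, arXiv:1902.10576.
- [CY] H. Chen, D. Yang, *On the derived Hall algebra of a graded gentle one-cycle algebra I, II*, arXiv:2510.15252, arXiv:2609.14933.
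- [F] D. Fratila, *Cusp eigenforms and the Hall algebra of an elliptic curve*, Compos. Math. 149 (2013).
- [G] J. A. Green, *The characters of the finite general linear groups*, Trans. Amer. Math. Soc. 80 (1955).
- [GP] M. Geck, G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.
- [H1] F. Haiden, *Legendrian skein algebras and Hall algebras*, arXiv:1908.10358.
- [H2] F. Haiden, *Flags and tangles*, Quantum Topol. 12 (2021).
- [HeL] D. Hernandez, B. Leclerc, *Quantum Grothendieck rings and derived Hall algebras*, J. Reine Angew. Math. 701 (2015).
- [HL] R. Howlett, G. Lehrer, *Induced cuspidal representations and generalised Hecke rings*, Invent. Math. 58 (1980).
- [JS] A. Joyal, R. Street, *The category of representations of the general linear groups over a finite field*, J. Algebra 176 (1995).
- [K] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994).
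- [KY] M. Kalck, D. Yang, *Derived categories of graded gentle one-cycle algebras*, arXiv:1611.01903.
- [KYZ] B. Keller, D. Yang, G. Zhou, *The Hall algebra of a spherical object*, J. London Math. Soc. 80 (2009).
- [R] C. M. Ringel, *Hall algebras and quantum groups*, Invent. Math. 101 (1990).
- [T] B. Toën, *Derived Hall algebras*, Duke Math. J. 135 (2006).
- [XX] J. Xiao, F. Xu, *Hall algebras associated to triangulated categories*, Duke Math. J. 143 (2008); *Remarks on Hall algebras of triangulated categories*, Kyoto J. Math. 55 (2015).
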